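\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
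\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\GL}{\widetilde{\mathrm{GL}}{}^+_2(\mathbb{R})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\At}{At}

\begin{document}

\title[Lagrangian subvarieties from hyperplane sections]{Lagrangian subvarieties of Bridgeland moduli spaces from arbitrary smooth hyperplane sections}
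\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Liu and Zhang conjectured that push-forward from a hyperplane section of a cubic or Gushel--Mukai fourfold maps each Bridgeland moduli space of primitive class birationally onto a Lagrangian subvariety of a hyperk\"ahler variety. We settle both conjectures, with no genericity assumption on the fourfold or on its smooth hyperplane section. For cubic fourfolds the map is always a closed embedding. For Gushel--Mukai fourfolds it is birational onto its image, except for the ramification divisor of a special fourfold, where it has degree two. In the Gushel--Mukai case it is never a closed embedding, and we count its double points.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fano fourfolds and hyperk\"ahler varieties}
Let $X$ be a smooth cubic fourfold or a smooth Gushel--Mukai (GM) fourfold. We allow both ordinary GM fourfolds, which embed in $\Gr(2,5)$, and special ones, which are double covers of a linear section of $\Gr(2,5)$. Put
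\[
\cB=\langle\oh\rangle,\ m=3\quad\text{(cubic case)},\qquad
\cB=\langle\oh,\cU^\vee\rangle,\ m=2\quad\text{(GM case)},
\]
where $\cU$ is the tautological bundle of rank two. The decomposition
\[
\Db(X)=\langle\Ku(X),\cB,\dots,\cB(m-1)\rangle=\langle\cB(-1),\Ku(X),\cB,\dots,\cB(m-2)\rangle
\]
defines a K3 category $\Ku(X)$. We write $\pr_X$ for the projection onto $\Ku(X)$ given by the second decomposition. The numerical Grothendieck group $\cN(\Ku(X))$, with the Mukai pairing $(-,-)=-\chi(-,-)$, contains a canonical primitive sublattice $\Lambda=\langle\Lambda_1,\Lambda_2\rangle$. It is of type $A_2$ in the cubic case and $A_1^{\oplus2}$ in the GM case. The class $v=a\Lambda_1+b\Lambda_2$ has square $2n-2$, where
\[
n=a^2-ab+b^2+1\quad\text{(cubic case)},\qquad n=a^2+b^2+1\quad\text{(GM case)}.
\]

We call a stability condition on $\Ku(X)$ \emph{standard} if it lies in the $\GL$-orbit of one of those constructed in \cite{BLMS,PPZ}. Fix a standard $\sigma$, and let $\cM^X_\sigma(a,b)$ be the proper good moduli space of $\sigma$-semistable objects of class $v$.

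For particular $X$, the condition $\sigma$ may lie on a wall for $v$. When $a,b$ are coprime, we therefore let $\sigma_+$ be any $v$-generic stability condition sufficiently close to $\sigma$; one may take $\sigma_+=\sigma$ if $\sigma$ is $v$-generic. By \cite[Theorem 29.2]{BLMNPS} and \cite[Theorem 1.5]{PPZ}, $\cM^X_{\sigma_+}(a,b)$ is a projective hyperk\"ahler variety of $\mathrm{K3}^{[n]}$-type, and the Mukai homomorphism identifies its second cohomology with $v^\perp$ in the Mukai lattice. It contains the moduli space $\cM^{\st}_\sigma(v)$ of $\sigma$-stable objects as an open subset.

\subsection{Hyperplane sections and Lagrangian subvarieties}
A smooth hyperplane section $j\colon Y\hookrightarrow X$ has a decomposition
\[
\Db(Y)=\langle\Ku(Y),\cB,\dots,\cB(m-2)\rangle .
\]
The functor
\[
\Phi:=\pr_X\circ j_*\colon\Ku(Y)\to\Ku(X)
\]
maps $\cN(\Ku(Y))$ isomorphically onto $\Lambda$ and doubles $\chi(w,w)$; see \cite{GLZ,FGLZ}. Let $\lambda_i$ be the class with $\Phi(\lambda_i)=\Lambda_i$.

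The category $\Ku(Y)$ has a Serre-invariant stability condition $\tau$, which is unique up to $\GL$ \cite{BLMS,PY,PR,FP,JLLZ}. The proper good moduli space $\cM^Y_\tau(a,b)$ of $\tau$-semistable objects of class $a\lambda_1+b\lambda_2\neq0$ is non-empty \cite[Theorem 1.3]{PPZenr}, \cite[Theorem 1.1]{LLPZ}. For coprime $a,b$ all these objects are stable. Guo, Liu and Zhang made the following prediction, as two conjectures, one for each kind of fourfold.

\begin{conjecture}[{\cite[Conjectures 1.2 and 1.3]{GLZ}}]\label{conj}
For coprime $a,b$, the functor $\Phi$ induces a rational map $\cM^Y_\tau(a,b)\dashrightarrow\cM^X_{\sigma_+}(a,b)$ which is birational onto a Lagrangian subvariety.
\end{conjecture}

They treated the classes $(1,1)$ and $(2,1)$ for cubic fourfolds, the latter for general $X$, and the class $(1,0)$ for very general GM fourfolds \cite[Theorems 1.6 and 1.7]{GLZ}. Li, Lin, Pertusi and Zhao then proved the conjecture for very general cubic fourfolds \cite[Theorems 1.8 and 8.3]{LLPZ}. They showed that $\Phi(E)$ is stable for $E$ in a dense open subset, and applied \cite[Theorem A.4]{FGLZ}.

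For general GM fourfolds, Feyzbakhsh, Guo, Liu and Zhang proved that $\Phi$ preserves semistability. If $Y$ is also general, they obtained a finite unramified morphism with Lagrangian image \cite{FGLZ}. To our knowledge, birationality in the GM case was known only for general $X$ and a few small classes, such as those of \cite{GLZ,FGLZcube}.

\subsection{Main results}
We decide Conjecture \ref{conj} for every $X$, every smooth $Y$ and every primitive class. For cubic fourfolds a stronger statement holds.

\begin{theorem}\label{thm-cubic}
Let $X$ be any smooth cubic fourfold and $Y$ any smooth hyperplane section.
\begin{enumerate}
\item An object $E\in\Ku(Y)$ is $\tau$-semistable (resp.\ $\tau$-stable) if and only if $\Phi(E)$ is $\sigma$-semistable (resp.\ $\sigma$-stable).
\item If $a,b$ are coprime, then $\Phi$ induces a closed embedding
\[
\cM^Y_\tau(a,b)\hookrightarrow\cM^X_{\sigma_+}(a,b)
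\]
whose image is a smooth Lagrangian subvariety.
\item For every $(a,b)\neq(0,0)$, primitive or not, $\Phi$ induces a closed embedding $\cM^Y_\tau(a,b)\hookrightarrow\cM^X_\sigma(a,b)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-GM}
Let $X$ be any smooth GM fourfold and $Y$ any smooth hyperplane section.
\begin{enumerate}
\item An object $E\in\Ku(Y)$ is $\tau$-semistable if and only if $\Phi(E)$ is $\sigma$-semistable.
\item Let $a,b$ be coprime. Then $M=\cM^Y_\tau(a,b)$ is normal of pure dimension $n$. The open subset $M^\circ$ of objects $E$ with $\Ext^2(E,E)=0$ and $\Phi(E)$ $\sigma$-stable has complement of codimension at least two. The functor $\Phi$ induces an unramified morphism $M^\circ\to\cM^X_{\sigma_+}(a,b)$, and the closure $L$ of its image is Lagrangian.
\item The map $M\dashrightarrow L$ is birational, unless $X$ is special and $Y$ is its ramification divisor. In that case it has degree two.
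\end{enumerate}
\end{theorem}

Thus Conjecture \ref{conj} holds for all cubic fourfolds and all ordinary GM fourfolds. On each special GM fourfold it fails for exactly one hyperplane section. Our last result shows that ``birational'' cannot be improved in Theorem \ref{thm-GM}. Define positive integers $d_n$ by
\begin{equation}\label{eq-dn}
\sum_{n\ge0}d_nq^n=\prod_{k\ge1}\frac{(1+q^{2k-1})^{20}}{(1-q^{2k})^{2}}=1+20q+192q^2+1200q^3+\cdots .
\end{equation}

\begin{theorem}\label{thm-double}
In the situation of Theorem \ref{thm-GM}(2), the assignment $E\mapsto\Phi(E)$ never defines a closed embedding $M\hookrightarrow\cM^X_{\sigma_+}(a,b)$.

Suppose that $M^\circ=M$, as is the case for a general pair $(X,Y)$. Then $M$ carries a free involution $T$ and a holomorphic one-form $\omega$ such that two distinct points have the same image if and only if they are zeros of $\omega$ exchanged by $T$. Moreover $\int_Mc_n(\Omega_M)=2d_n$.
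\end{theorem}

\begin{remark}
The proofs in \cite{FGLZ,LLPZ} start from fourfolds with $\cN(\Ku(X))=\Lambda$. We instead pull $\sigma$ back along $\Phi$ and recognize the result as $\tau$. The pull-back is an instance of Polishchuk's method of inducing t-structures \cite[Theorem 2.1.2]{Pol}. For Gepner stability conditions on matrix factorizations, it was carried out by Aravena, Liu and Tevelev \cite[Theorem 5.2]{ALT}.

The method needs $\sigma$ to be compatible with the rotation functor of $\Ku(X)$. This is known for GM fourfolds \cite{PPZenr}, and we prove it for cubic fourfolds in Proposition \ref{prop-standard}. The main new step for GM fourfolds is to identify the locus where injectivity fails with the zero locus of an Abel--Jacobi one-form, and to show that this form vanishes on no component of $M$ (Proposition \ref{prop-AJ}).
\end{remark}

\subsection{Notation and conventions}
\begin{itemize}
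\item The ground field is $\CC$ and all functors are derived. The tangent bundle of $W$ is $\Theta_W$.
\item A stability condition is written $(Z,\cP)$, with central charge $Z$ and slicing $\cP$. It is numerical and has the support property on the full numerical Grothendieck group. In particular each $\cP(\phi)$ has finite length.
\item In moduli spaces we identify objects that differ by an even shift.
\item Since $\Phi$ is of Fourier--Mukai type, it acts on families. The differential at $E$ of the induced map of moduli is $\Phi\colon\Ext^1(E,E)\to\Ext^1(\Phi E,\Phi E)$.
\end{itemize}

\section{Stability conditions on Kuznetsov components}

This section treats the cubic and GM cases together. Put $\epsilon=\frac13$ in the first case and $\epsilon=0$ in the second.

\subsection{Two exact triangles}
For $W\in\{X,Y\}$, let $i_W^!$ be the right adjoint of the inclusion $\Ku(W)\subset\Db(W)$. By Serre duality it annihilates $\cB(-1)$. Define a functor on $\Ku(W)$ by
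\[
T=i_W^!(-\otimes\oh(-1))[1],
\]
so that
\begin{equation}\label{eq-T}
\Hom(A,TB[k])=\Ext^{k+1}(A,B(-1))\qquad\text{for }A,B\in\Ku(W).
\end{equation}
Then $T[-1]$ is right adjoint to the rotation functor $\mathsf O_W=\mathbf L_{\cB}(-\otimes\oh(1))$, where $\mathbf L$ denotes left mutation. By \cite{Kuz} (see also \cite{KP18}), $\mathsf O_W$ is an autoequivalence and
\begin{equation}\label{eq-relations}
T^3\cong[1]\ \ \text{(cubic case)},\qquad T^2\cong\mathrm{id}\ \ \text{(GM case)},\qquad S_{\Ku(Y)}\cong T^{-1}[2].
\end{equation}
In the GM case $T$ is the canonical involution studied in \cite{BP,PPZenr}. The triangles below are also used in \cite{FGLZ}. We recall their construction because we need the connecting maps.

\begin{lemma}\label{lem-triangles}
The functor $j^*$ maps $\Ku(X)$ to $\Ku(Y)$, it is left adjoint to $\Phi$, and $\Phi T\cong T\Phi$. For $F\in\Ku(X)$ and $E\in\Ku(Y)$, the unit and counit fit into exact triangles
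\begin{gather}
TF[-1]\xrightarrow{\ x_F\ }F\to\Phi j^*F\to TF,\label{eq-unit}\\
TE\to j^*\Phi E\to E\xrightarrow{\ \eta_E\ }TE[1].\label{eq-counit}
\end{gather}
Here $x_F$ is the image under $i^!_X$ of multiplication $F(-1)\to F$ by the equation $x$ of $Y$. Under \eqref{eq-T}, $\eta_E$ corresponds to the connecting map $e_E$ of the standard triangle
\begin{equation}\label{eq-linkage}
E(-1)[1]\to j^*j_*E\to E\xrightarrow{\ e_E\ }E(-1)[2].
\end{equation}
\end{lemma}

\begin{proof}
The triangle $F(-1)\to F\to j_*j^*F$ shows that $j^*F\in\Ku(Y)$. The object $j_*E$ is right orthogonal to $\cB,\dots,\cB(m-2)$. Hence there is a triangle $\Phi E\to j_*E\to B$ with $B\in\cB(-1)$. It follows that $\Phi=i_X^!j_*$, which is right adjoint to $j^*$, and that $j^*\Phi E=i_Y^!j^*j_*E$. We get \eqref{eq-unit} by applying $i_X^!$ to $F(-1)\to F\to j_*j^*F$, and \eqref{eq-counit} by applying $i_Y^!$ to \eqref{eq-linkage}.

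The natural map $j^*F(1)\to j^*\mathsf O_XF$ has target in $\Ku(Y)$ and cone in $\cB$. So $j^*\mathsf O_X\cong\mathsf O_Yj^*$, and taking right adjoints gives $T\Phi\cong\Phi T$.
\end{proof}

\subsection{Symmetric stability conditions}

\begin{definition}
A stability condition $(Z,\cP)$ on $\Ku(X)$ is \emph{symmetric} if $T\cP(\phi)=\cP(\phi+\epsilon)$ for all $\phi$ and $Z\circ T=e^{i\pi\epsilon}Z$.
\end{definition}

Throughout this subsection, stability in $\Ku(X)$ refers to a fixed symmetric $(Z,\cP)$. For an interval $I$, put $\cQ(I)=\{E\in\Ku(Y):\Phi E\in\cP(I)\}$.

\begin{proposition}\label{prop-descent}
The pair $(Z\circ\Phi,\cQ)$ is a Serre-invariant stability condition on $\Ku(Y)$. Consequently, $E$ is $\tau$-semistable if and only if $\Phi E$ is semistable.
\end{proposition}

\begin{proof}
\emph{Step 1: generation.} Since $T^6\cong[6\epsilon]$, for any $A,B\in\Ku(Y)$ we have
\begin{equation}\label{eq-far}
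\Hom(A,T^kB[k])=\Hom(T^kA[k],B)=0\qquad\text{for }k\gg0.
\end{equation}
So the composition $E\to TE[1]\to\dots\to T^kE[k]$ of the maps $\eta$ vanishes for large $k$. By \eqref{eq-counit} and the octahedral axiom, $E$ is then a direct summand of an iterated extension of the objects $j^*T^r\Phi E[r]$, $0\le r<k$. Thus $j^*\Ku(X)$ generates $\Ku(Y)$ up to direct summands, and $\Phi E=0$ only if $E=0$.

\emph{Step 2: orthogonality.} Let $A\in\cQ(>\phi)$ and $B\in\cQ(\le\phi)$. Then $\Hom(j^*\Phi A,B)=\Hom(\Phi A,\Phi B)=0$. By \eqref{eq-counit}, the map $\Hom(TA[1],B)\to\Hom(A,B)$ is surjective. The object $TA[1]$ lies again in $\cQ(>\phi)$, so we can iterate. Now \eqref{eq-far} gives $\Hom(A,B)=0$.

\emph{Step 3: truncation.} Fix $\phi$ and $E=E_0\in\Ku(Y)$. Given $E_k$, take the triangle $F_k\to\Phi E_k\to G_k$ with $F_k\in\cP(>\phi)$ and $G_k\in\cP(\le\phi)$. Let $E_{k+1}$ be the cone of the adjoint map $j^*F_k\to E_k$. The octahedral axiom for $F_k\to\Phi j^*F_k\to\Phi E_k$ gives a triangle
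\[
TF_k\to G_k\to\Phi E_{k+1},
\]
and shows that $\Phi E_k\to\Phi E_{k+1}$ is the composition through $G_k$. The first arrow of this triangle vanishes, because $TF_k\in\cP(>\phi)$. Hence $\Phi E_{k+1}\cong G_k\oplus TF_k[1]$, and the composition $G_k\to\Phi E_{k+1}\to G_{k+1}$ is an isomorphism.

Let $B$ be the homotopy colimit of the $E_k$ in $\mathrm D_{\mathrm{qc}}(Y)$. Perfect complexes are compact. So $B$ is right orthogonal to $\cB,\dots,\cB(m-2)$, and
\begin{equation}\label{eq-colim}
\Hom(j^*F,B)=\varinjlim\Hom(F,\Phi E_k)=\Hom(F,G_0)\qquad\text{for all }F\in\Ku(X).
\end{equation}
By Step 1, $\bigoplus_r\Hom(K,B[r])$ is finite-dimensional for every $K\in\Db(Y)$. Since $\Db(Y)$ is saturated \cite[Theorem 1.1]{BV} and generates $\mathrm D_{\mathrm{qc}}(Y)$, this forces $B\in\Db(Y)$. Hence $B\in\Ku(Y)$. By \eqref{eq-colim}, the map $\Phi E\to\Phi B$ is identified with $\Phi E\to G_0$. Completing $E\to B$ to a triangle $A\to E\to B$, we have $A\in\cQ(>\phi)$ and $B\in\cQ(\le\phi)$.

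\emph{Step 4: conclusion.} Repeated use of Step 3 lifts the Harder--Narasimhan filtration of $\Phi E$ to $E$. Together with Step 2, this shows that $\cQ$ is a slicing. It is compatible with $Z\circ\Phi$ because $\Phi$ kills no non-zero object. The support property is inherited because $\Phi$ is injective on $\cN(\Ku(Y))$. The Serre functor $T^{-1}[2]$ shifts $\cQ$ by $2-\epsilon$ and rotates $Z\circ\Phi$ accordingly. So $(Z\circ\Phi,\cQ)$ is Serre-invariant, and by uniqueness it lies in the orbit of $\tau$.
\end{proof}

\begin{proposition}\label{prop-stable}
If $\Phi E$ is stable, then $E$ is $\tau$-stable. Conversely, let $E$ be $\tau$-stable.
\begin{enumerate}
\item In the cubic case, $\Phi E$ is stable.
\item In the GM case, $\Phi E$ fails to be stable if and only if $E\cong j^*F$ for a stable $F\in\Ku(X)$.
\end{enumerate}
\end{proposition}

For very general $X$, part (2) is in \cite{FGLZ}.

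\begin{proof}
The functor $\Phi\colon\cQ(\phi)\to\cP(\phi)$ is exact and kills no non-zero object. This gives the first assertion.

Let $E\in\cQ(\phi)$ be stable, and let $F\subset\Phi E$ be a stable subobject in $\cP(\phi)$. We work in the hearts $\cQ([\phi,\phi+1))$ and $\cP([\phi,\phi+1))$, between which $\Phi$ is exact. A stable object of phase $\phi$ is a simple object of such a heart. By \eqref{eq-unit}, $j^*F$ lies in the first heart, so the non-zero adjoint map $f\colon j^*F\to E$ is surjective. Then $\Phi(f)$ is surjective, and its restriction to $F\subset\Phi j^*F$ is the given inclusion. We obtain a surjection
\[
TF\twoheadrightarrow\Phi E/F .
\]
Its source is stable of phase $\phi+\epsilon$, and its target lies in $\cP(\phi)$. If $\epsilon>0$, the map is zero, so $\Phi E=F$. If $\epsilon=0$ and $\Phi E\ne F$, it is an isomorphism. Then $\Phi(f)$ is an isomorphism, and so is $f$. The converse in (2) follows from \eqref{eq-unit}.
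\end{proof}

For $E,E'\in\cQ(\phi)$ we have $\Hom(TE[1],E')=0$. So \eqref{eq-counit} yields an exact sequence
\begin{multline}\label{eq-les}
0\to\Hom(E,E')\xrightarrow{\Phi}\Hom(\Phi E,\Phi E')\to\Hom(TE,E')\\
\xrightarrow{\ \circ\,\eta_E\ }\Ext^1(E,E')\xrightarrow{\Phi}\Ext^1(\Phi E,\Phi E').
\end{multline}

\begin{lemma}\label{lem-lag}
Suppose that $E$ and $\Phi E$ are stable and $TE\not\cong E$. Then $\Ext^2(E,E)=0$, and $\Phi$ embeds $\Ext^1(E,E)$ as a Lagrangian subspace of $\Ext^1(\Phi E,\Phi E)$.
\end{lemma}

\begin{proof}
Stability gives $\Hom(TE,E)=0$, so injectivity follows from \eqref{eq-les}. By \eqref{eq-relations}, $\Ext^k(E,E)\cong\Hom(TE,E[2-k])^\vee=0$ for $k\ge2$. The symplectic form is the Yoneda product, which $\Phi$ respects. So the image is isotropic, as in \cite[Lemma 3.2]{GLZ}. The two spaces have dimensions $1-\chi(E,E)$ and $2-2\chi(E,E)$.
\end{proof}

\subsection{Standard stability conditions are symmetric}

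\begin{proposition}\label{prop-standard}
For every smooth cubic or GM fourfold, the $\GL$-orbit of a standard stability condition $\sigma$ contains a symmetric one.
\end{proposition}

\begin{proof}
In the GM case, $\sigma$ is fixed by $T$ by \cite[Section 8]{PPZenr}. Let $X$ be a cubic fourfold. By \cite[Theorem 1.2]{ALT} (see also \cite[Theorem 1.1]{Wu}), there is a stability condition $\sigma'=(Z',\cP')$ on $\Ku(X)$ with $\mathsf O_X\cP'(\phi)=\cP'(\phi+\frac23)$ and $Z'\circ\mathsf O_X=e^{2\pi i/3}Z'$. It is symmetric, since $T=\mathsf O_X^{-1}[1]$. We show that $\sigma=(Z,\cP)$ and $\sigma'$ lie in the same orbit.

\emph{Step 1: a common moduli space.} By \cite[Theorem 1.1]{LPZ}, the Fano variety of lines $F(X)$ is the moduli space $\cM^X_\sigma(1,1)$, and the object $P_l$ attached to a line $l$ is $\sigma$-stable. Every line $l$ lies on a smooth hyperplane section $Y'$. This follows from Bertini's theorem, because the hyperplanes containing $l$ form a $\PP^3$, and those tangent to $X$ at a point of $l$ form at most a curve. The ideal sheaf $I_{l/Y'}$ is stable for the Serre-invariant stability condition \cite{PY}, and its image in $\Ku(X)$ is $P_l$ \cite[Section 3.1]{GLZ}. By Proposition \ref{prop-stable}, $P_l$ is $\sigma'$-stable.

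The $\sigma'$-phases of the $P_l$ agree modulo $2$. Since $\chi(P_l,P_{l'})=-2$, their $\sigma$-stability gives $\Ext^1(P_l,P_{l'})\neq0$ for all $l,l'$. So these phases are equal.

\emph{Step 2: normalization.} The charge $Z$ vanishes on $\Lambda^\perp$ and maps $\Lambda\otimes\mathbb R$ isomorphically to $\CC$ \cite[Section 9]{BLMS}. The same holds for $Z'$, because $\mathsf O_X$ preserves $\Lambda$ and is the identity on $\Lambda^\perp$ \cite[Proposition 3.12]{Huy}. Let $v_0=[P_l]$, and let $w_0$ generate $v_0^\perp\cap\Lambda$. After acting by $\GL$ on both conditions and choosing the sign of $w_0$, we may assume that
\[
Z=(v_0,-)+i(w_0,-),\qquad Z'=(v_0,-)\pm i(w_0,-),
\]
and that the $P_l$ have phase $0$ for both. Put $\cA=\cP((0,1])$ and $\cA'=\cP'((0,1])$. It remains to show that $Z=Z'$ and $\cA=\cA'$.

\emph{Step 3: bounding phases.} Below, ``almost all'' means all but finitely many. Let $G$ be an object of $\cA$ or of $\cA'$. For almost all $l$, no shift of $P_l$ is a stable factor of $G$. Comparing phases and using Serre duality, we get
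\begin{equation}\label{eq-01}
\Ext^k(P_l,G)=0\quad\text{for }k\neq0,1\text{ and almost all }l.
\end{equation}
We claim the following for $A\in\cA$.
\begin{itemize}
\item If $\Hom(P_l,A)=0$ for almost all $l$, then $A\in\cP((0,\frac12))$.
\item If $\Ext^1(P_l,A)=0$ for almost all $l$, then $A\in\cP((\frac12,1])$.
\end{itemize}
By \eqref{eq-01}, the hypothesis passes to the first, respectively the last, Harder--Narasimhan factor. So we may take $A\ne0$ semistable. Then $\Re Z(A)=-\chi(P_l,A)$ is $\ge0$, respectively $\le0$. If it were zero, then $\RHom(P_l,A)$ would vanish for almost all $l$. The determinant of this family of complexes would then be trivial on $F(X)$. This contradicts the injectivity of the Mukai homomorphism $v_0^\perp\to H^2(F(X),\ZZ)$, since $[A]\neq0$. The claim follows.

Now let $G\in\cA'$, and let $A^k$ be its cohomology objects with respect to $\cA$. By \eqref{eq-01}, for almost all $l$ there are exact sequences
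\[
0\to\Ext^1(P_l,A^{k-1})\to\Ext^k(P_l,G)\to\Hom(P_l,A^k)\to0,
\]
whose middle term vanishes for $k\ne0,1$. The claim gives $A^k=0$ for $|k|\geq2$, $A^{-1}\in\cP((0,\frac12))$ and $A^1\in\cP((\frac12,1])$. Therefore
\begin{equation}\label{eq-width}
\cA'\subset\cP((-\tfrac12,\tfrac32)).
\end{equation}

\emph{Step 4: comparing hearts.} Let $\cH=\cP((-\frac12,\frac12])$. By \eqref{eq-width} and \cite[Lemma 1.1.2]{Pol}, the categories $\cT=\cH\cap\cA'$ and $\cF=\cH\cap\cA'[-1]$ form a torsion pair in $\cH$, and $\cA'=\langle\cF[1],\cT\rangle$. By \eqref{eq-width} again, objects of $\cF$ have phases $<\frac12$. Hence $\cP(\frac12)\subset\cT\subset\cA'$. There is an object of class $w_0$ in $\cP(\frac12)$ by \cite[Theorem 29.2]{BLMNPS}. So $\Im Z'(w_0)\ge0$, and thus $Z'=Z$.

The last Harder--Narasimhan factor of a non-zero object of $\cT$ lies in $\cT\subset\cA'$. Its central charge therefore has argument in $(0,\pi]$, and so $\cT\subset\cP((0,\frac12])$. In the same way, using first factors, $\cF\subset\cP((-\frac12,0])$. Hence $\cA'\subset\cA$, and nested hearts of bounded t-structures are equal.
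\end{proof}

From now on we take $\sigma$ symmetric and $\tau=(Z\circ\Phi,\cQ)$. This changes none of the moduli spaces.

\section{Proof of Theorem \ref{thm-cubic}}

Part (1) is the combination of Propositions \ref{prop-descent}, \ref{prop-stable} and \ref{prop-standard}.

Let $E,E'$ be semistable of the same phase. Since $T$ raises phases by $\frac13$, we have $\Hom(TE,E')=0$. So \eqref{eq-les} gives
\begin{equation}\label{eq-ff}
\Hom(E,E')\xrightarrow{\ \sim\ }\Hom(\Phi E,\Phi E'),\qquad\Ext^1(E,E')\hookrightarrow\Ext^1(\Phi E,\Phi E').
\end{equation}

Let $a,b$ be coprime. By (1), $\Phi$ defines a morphism $\cM^Y_\tau(a,b)\to\cM^{\st}_\sigma(v)\subset\cM^X_{\sigma_+}(a,b)$. By \eqref{eq-ff} it is injective on points and on tangent spaces. Its source is proper, so it is a closed embedding. Lemma \ref{lem-lag} shows that the source is smooth and the image is Lagrangian. This proves (2).

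For arbitrary $(a,b)$, let $f$ be the morphism induced by $\Phi$ between the stacks of semistable objects. By \eqref{eq-ff}, it is bijective on automorphism groups, and injective on isomorphism classes and tangent spaces. So it is a monomorphism. By (1), it sends polystable objects to polystable objects, that is, closed points to closed points. The induced map of proper good moduli spaces is therefore injective, hence finite.

A representable, separated, quasi-finite morphism which preserves closed points and is finite on good moduli spaces is itself finite \cite[Proposition 6.4]{Alp}. Thus $f$ is a finite monomorphism, that is, a closed embedding. Closed embeddings descend to good moduli spaces \cite[Lemma 4.14]{Alp}, and (3) follows.\qed

\section{Proof of Theorem \ref{thm-GM}}

Let $X$ be a GM fourfold. Part (1) follows from Propositions \ref{prop-descent} and \ref{prop-standard}. Fix coprime $a,b$ and put $M=\cM^Y_\tau(a,b)$. Note that $n\ge2$. We use the following known results.

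\begin{enumerate}
\item[(a)] The involution $T$ acts on the Mukai lattice of $\Ku(X)$ by $+1$ on $\Lambda$ and by $-1$ on $\Lambda^\perp$ \cite[Proposition 5.7, Remark 5.8]{BP}. In particular it acts on $M$, and it acts antisymplectically on $\cM^{\st}_\sigma(v)$. Its fixed locus $\Fix\subset\cM^{\st}_\sigma(v)$ is thus Lagrangian \cite[Lemma 1]{Bea}.

\item[(b)] The orthogonal complement of $\Lambda$ in $\cN(\Ku(X))$ is negative definite, and every rank three sublattice of $\cN(\Ku(X))$ containing $\Lambda$ has discriminant at least $10$ in absolute value. Indeed, a primitive such lattice of discriminant $-d$ places the period of $X$ on the Heegner divisor $\mathcal D_d$, where $d\equiv0,2,4\pmod 8$ \cite{DIM,Per}. The periods of smooth GM fourfolds avoid $\mathcal D_2\cup\mathcal D_4\cup\mathcal D_8$ by \cite[Theorem 1.3]{OG} and \cite{DK19}; see also \cite{Deb}.

\item[(c)] There is an ordinary GM threefold $Y_0$ with a Fourier--Mukai equivalence $\Ku(Y)\simeq\Ku(Y_0)$ \cite[Theorem 1.6]{KP23}. It is the ramification divisor of a special GM fourfold $X_0$ \cite{DK18}.

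\item[(d)] For a smooth family of GM threefolds mapping to $\Gr(2,5)$, the spaces $\cM^Y_\tau(a,b)$ are the fibres of a relative moduli space, which is an algebraic space proper over the base \cite[Theorem 21.24, Corollary 26.2]{BLMNPS}. It is smooth over the base at every $E$ with $\Ext^2(E,E)=0$ \cite[Section 5]{PPZenr}.
\end{enumerate}

\subsection{The exceptional loci}
Since $\Ext^2(E,E)\cong\Hom(TE,E)^\vee$, the complement of $M^\circ$ is the union of the $T$-invariant closed subsets
\[
D=\{E\in M:TE\cong E\},\qquad D_X=\{E\in M:\Phi E\text{ is not $\sigma$-stable}\}.
\]
Let
\[
\kappa\in H^1(Y,\Theta_Y(-1))\cong H^1(Y,\Omega^2_Y)
\]
be the class of the extension $0\to\Theta_Y\to\Theta_X|_Y\to\oh_Y(1)\to0$. Here we use that $\oh_Y(-1)$ is the canonical bundle. By \cite[Theorem 3.2]{KM}, the connecting map in \eqref{eq-linkage} is the contraction of $\kappa$ with the Atiyah class:
\begin{equation}\label{eq-KM}
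e_E=\pm\,\kappa\circ\At(E)\in\Ext^2(E,E(-1)).
\end{equation}
The next lemma is an analogue of a result of Beauville and M\'erindol on K3 surfaces \cite{BM}.

\begin{lemma}\label{lem-kappa}
We have $\kappa=0$ if and only if $X$ is special and $Y$ is its ramification divisor.
\end{lemma}

\begin{proof}
Along the ramification divisor, the covering involution splits the normal sequence.

Conversely, suppose that $\kappa=0$. The fourfold $X$ is the intersection of the cone over $\Gr(2,V_5)$ with a quadric $Q\subset\PP(W_9)$, where $W_9\subset\CC\oplus\wedge^2V_5$. Write $\bar w$ for the image of $w\in W_9$ in $\wedge^2V_5$. Let $K\subset\wedge^3V_5$ be the annihilator of all the $\bar w$. Then $\dim K\le2$. As $X$ is smooth, $K$ contains no non-zero decomposable vector \cite[Section 2]{DK18}.

A splitting gives a section of $\Theta_X(-1)|_Y\subset\Theta_{\PP(W_9)}(-1)|_Y$. By the Euler sequence and $H^1(\oh_Y(-1))=0$, it comes from a vector $p\in W_9$. This vector lies outside the hyperplane $W_8$ spanned by $Y$, and it lies in the affine tangent space of $X$ at every point of $Y$. Hence $q(p,W_8)=0$ for every quadric $q$ containing $X$.

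Apply this to the Pl\"ucker quadrics $q_t(w,w')=t\wedge\bar w\wedge\bar w'$, $t\in V_5$. For $t$ in a subspace of dimension at least $4$ we also have $q_t(p,p)=0$, and therefore $t\wedge\bar p\in K$. If $\bar p$ has rank $4$, then $t\mapsto t\wedge\bar p$ is injective, which contradicts $\dim K\le2$. If $\bar p$ has rank $2$, we get a non-zero decomposable vector in $K$. So $\bar p=0$. Thus $p$ is the vertex of the cone, $X$ is special, and $W_8$ is the polar hyperplane of $p$ with respect to $Q$. This hyperplane cuts out the ramification divisor.
\end{proof}

\begin{lemma}\label{lem-dim}
Both $D$ and $D_X$ have dimension at most $(n-2)/2$. The space $M$ is normal of pure dimension $n$.
\end{lemma}

\begin{proof}
Let $E\in D_X$. By Proposition \ref{prop-stable}, $E\cong j^*F$ with $F$ stable. By \eqref{eq-unit}, the class $u=[F]$ satisfies $u+Tu=v$. By (a), the class $\delta=2u-v=u-Tu$ is orthogonal to $\Lambda$. It is non-zero because $v$ is primitive. The lattice $\langle\Lambda,u\rangle$ contains $\Lambda\oplus\ZZ\delta$ with index two, so its discriminant is $\delta^2$. By (b), $\delta^2\le-10$. The stable objects of class $u$ therefore form a space of dimension
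\[
u^2+2=\frac{2n-2+\delta^2}{4}+2\le\frac{n-2}{2}.
\]
As this number is non-negative, only finitely many $\delta$ occur. This bounds $\dim D_X$.

An equivalence preserves the Serre functor, hence $T$ and the orbit of $\tau$. So to bound $\dim D$ we may replace $(X,Y)$ by the pair $(X_0,Y_0)$ of (c). Then $\eta_E=0$ for all $E$, by Lemma \ref{lem-kappa} and \eqref{eq-KM}. If $TE\cong E$, then \eqref{eq-les} gives $\dim\End(\Phi E)=2$. Thus $D\subset D_{X_0}$.

Locally at $E$, the space $M$ is cut out in $\Ext^1(E,E)$ by $\ext^2(E,E)$ equations, and $\ext^1(E,E)-\ext^2(E,E)=n$. So every component has dimension at least $n$, and none lies in $D$. Off $D$, the space $M$ is smooth of dimension $n$. Hence $M$ is a local complete intersection of pure dimension $n$ which is regular in codimension one. It is normal by Serre's criterion.
\end{proof}

Lemmas \ref{lem-lag} and \ref{lem-dim} prove Theorem \ref{thm-GM}(2).

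\subsection{The fibres and a one-form}
Define a holomorphic one-form $\omega$ on $M\setminus D$ by
\[
\omega(\xi)=\tr(e_E\circ\xi)\in H^3(Y,\oh_Y(-1))\cong\CC,\qquad\xi\in\Ext^1(E,E).
\]

\begin{lemma}\label{lem-fibres}
Two distinct points $E,E'\in M^\circ$ satisfy $\Phi E\cong\Phi E'$ if and only if $E'\cong TE$ and $\omega$ vanishes at $E$.
\end{lemma}

\begin{proof}
The stable objects $\Phi E$ and $\Phi E'$ are isomorphic if and only if $\Hom(\Phi E,\Phi E')\ne0$. By \eqref{eq-les}, this means that $E'\cong TE$ and $\eta_E=0$. By Serre duality on $Y$, we have $e_E=0$ if and only if $\omega$ vanishes at $E$.
\end{proof}

We now let $Y$ vary. Let $U\subset|\oh_X(1)|=\PP^8$ parametrize the smooth hyperplane sections. Let $\cY\to U$ be the universal one, and $\pi\colon\cM\to U$ the relative moduli space of (d). A subscript $x\in U$ indicates the data attached to $Y_x$.

The relative moduli stack is a $\mathbb G_m$-gerbe over $\cM$, with a universal object $\cE$. Choose $k$ with $r:=\chi(E(k))\neq0$, and let $\mathcal W$ be the push-forward of $\cE(k)$ to the stack. Then $\cE\otimes\mathcal W^\vee$ has weight zero, so it descends to $\cY\times_U\cM$. Cup product with $\frac1r\ch_2(\cE\otimes\mathcal W^\vee)$, followed by integration along the fibres, defines for each connected component $M'$ of $M_x$ a map
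\[
\mu_{M'}\colon H^3(Y_x,\QQ)\to H^1(M',\QQ).
\]
By proper base change, these maps are the components of the stalks of a morphism from the local system $\{H^3(Y_x,\QQ)\}$ to $R^1\pi_*\QQ$. Note that $M'$ is irreducible, by Lemma \ref{lem-dim}.

\begin{lemma}\label{lem-hodge}
The form $\omega$ vanishes identically on $M'\setminus D$ if and only if $\mu_{M'}(\kappa)=0$ in $H^1(M',\CC)$, where $\kappa$ is viewed in $H^{2,1}(Y)$.
\end{lemma}

\begin{proof}
Let $\widetilde M\to M'$ be a birational morphism from a smooth projective variety. Since $M'$ is normal, the fibres are connected. Hence $H^1(M',\CC)\to H^1(\widetilde M,\CC)$ is injective.

On $Y\times\widetilde M$ the class $\ch_2$ has type $(2,2)$. So the pull-back of $\mu_{M'}(\kappa)$ is a holomorphic one-form. It is obtained by pairing $\kappa$ with the K\"unneth component in $H^2(\Omega^1_Y)\otimes H^0(\Omega^1_{\widetilde M})$.

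This component can be computed \'etale locally on $\widetilde M$, where $\mathcal W$ contributes only its rank $r$. In Hodge cohomology $\ch_2=\frac12\tr(\At^2)$, and the Atiyah class of a family is the sum of the Atiyah class along $Y$ and the Kodaira--Spencer class. The component therefore sends a tangent vector with Kodaira--Spencer class $\xi$ to $\pm\tr(\At(E)\circ\xi)\in H^2(\Omega^1_Y)$. By \eqref{eq-KM}, pairing with $\kappa$ gives a fixed non-zero multiple of $\omega(\xi)$. Finally, a holomorphic one-form on $\widetilde M$ is zero if and only if its cohomology class is.
\end{proof}

\subsection{Non-vanishing on every component}

\begin{proposition}\label{prop-AJ}
For every $x\in U$ and every connected component $M'$ of $M_x$, the map $\mu_{M'}$ is injective.
\end{proposition}

The proof rests on the following lemma. Note that the map $x_F$ of Lemma \ref{lem-triangles} is defined for every $x\in H^0(\oh_X(1))$, and is linear in $x$.

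\begin{lemma}\label{lem-quadric}
Let $F\in\Fix$, and suppose that $x_F=0$ for all $x\in H^0(\oh_X(1))$. Then there is a closed subset $Q_F\subset U$ of dimension at least $7$ such that, for each $x\in Q_F$, we have $F\cong\Phi_xE$ for some $E\in M_x$ with $TE\cong E$.
\end{lemma}

\begin{proof}
By \eqref{eq-T} and $TF\cong F$, we have $\Hom(F,F(-1))=0$ and $\Ext^1(F,F(-1))\cong\CC$. For every hyperplane section $Y_x$, smooth or not, there is thus an exact sequence
\[
0\to\Hom(F,F)\to\End(j_x^*F)\to\Ext^1(F,F(-1))\xrightarrow{\ x\ }\Ext^1(F,F).
\]
Under \eqref{eq-T} the last map is composition with $x_F$, so it is zero.

Let $\cR$ be the zeroth direct image of $R\mathcal{H}om(F,F)$ from the universal hyperplane section to $\PP^8$. It is a sheaf of algebras. The same computation, carried out in the family, gives
\[
0\to\oh_{\PP^8}\to\cR\to\oh_{\PP^8}(-1)\to0.
\]
Comparing the two sequences shows that the fibre of $\cR$ at $x$ is $\End(j_x^*F)$. The discriminant of this rank two algebra is a section of $(\det\cR)^{-2}=\oh_{\PP^8}(2)$. Its zero locus contains an irreducible hypersurface of degree at most two.

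The complement of $U$ is the dual variety of $X$, which is irreducible. By biduality it is neither a hyperplane nor a quadric, since $X$ has degree $10$. So the zero locus of the discriminant meets $U$ in a set $Q_F$ of dimension at least $7$.

Let $x\in Q_F$. By \eqref{eq-unit}, $\Phi_xj_x^*F$ is semistable with two stable factors, both isomorphic to $F$. By Proposition \ref{prop-descent}, $j_x^*F$ is semistable of length at most two. It has a non-zero nilpotent endomorphism, since the discriminant vanishes at $x$. Hence it is an extension of a stable object $E$ by itself, and $\Phi_xE\cong F$. In particular $E\in M_x$. By \eqref{eq-counit}, $TE$ is a stable factor of $j_x^*\Phi_xE\cong j_x^*F$. So $TE\cong E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-AJ}]
Let $U'\subset U$ be a dense Zariski open subset over which $\pi_*\QQ$ and $R^1\pi_*\QQ$ are local systems.

\emph{Step 1: for $x\in U'$, each $\mu_{M'}$ is zero or injective.} The group $\pi_1(U',x)$ permutes the components of $M_x$. The stabilizer of $M'$ has finite index and preserves $\ker\mu_{M'}$. Since $H^5(X,\QQ)=0$, all of $H^3(Y_x,\QQ)$ is vanishing cohomology. So the monodromy group acts irreducibly on it, and is generated by Picard--Lefschetz transvections \cite[Chapter 3]{Voi}. The subspace $\ker\mu_{M'}$ is preserved by a positive power of each transvection, hence by the transvection itself. It is therefore zero or the whole space.

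\emph{Step 2: for $x\in U'$, no $\mu_{M'}$ is zero.} Suppose that one is. By parallel transport, for every $x\in U'$ there is then a component $M'_x$ with $\mu_{M'_x}=0$. By Lemmas \ref{lem-hodge} and \ref{lem-fibres}, $\Phi_x$ maps $M'_x\cap M_x^\circ$ into $\Fix$, with finite fibres. Both spaces have dimension $n$ by (a). So the image contains a dense open subset of some irreducible component of $\Fix$.

There are finitely many such components, and $U'$ is not covered by finitely many hyperplanes. Hence one component occurs for all members of a basis $x_0,\dots,x_8$ of $H^0(\oh_X(1))$. We obtain an $n$-dimensional subvariety $L'\subset\Fix$ whose points lie in the image of every $\Phi_{x_i}$.

If $F$ is in the image of $\Phi_x$, the unit $F\to\Phi_xj_x^*F$ has a retraction, and so $x_F=0$. By linearity, Lemma \ref{lem-quadric} applies to every $F\in L'$. Consider the constructible set
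\[
I=\{(F,x)\in L'\times U:\ F\cong\Phi_xE\text{ for some }E\in M_x\text{ with }TE\cong E\}.
\]
Its fibres over $L'$ all have dimension at least $7$, by Lemma \ref{lem-quadric}. Its fibres over $U$ have dimension at most $(n-2)/2$, by Lemma \ref{lem-dim}. Hence
\[
n+7\le\dim I\le8+\frac{n-2}{2},
\]
which is impossible since $n>0$.

\emph{Step 3: specialization.} Let $x\in U$ be arbitrary, and suppose that $\mu_{M'}(\alpha)=0$. Since $\pi$ is proper, over a small ball $\Delta$ around $x$ there is an open and closed subset $\cM'\subset\pi^{-1}(\Delta)$ whose fibre over $x$ is $M'$. The class $\alpha$ extends to a flat section over $\Delta$. The image of this section in $R^1(\pi|_{\cM'})_*\QQ$ has zero germ at $x$, so it vanishes after shrinking $\Delta$.

By (d), $\pi$ is smooth along the non-empty set $M'\setminus D$. So $\pi(\cM')$ contains an open set, and in particular a point $x'\in U'$. The parallel transport of $\alpha$ to $x'$ is then killed by the map $\mu$ of some component of $M_{x'}$. By Steps 1 and 2, $\alpha=0$.
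\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-GM}(3)]
Suppose that $Y$ is not the ramification divisor of a special $X$. Then $\kappa\neq0$ by Lemma \ref{lem-kappa}. By Proposition \ref{prop-AJ} and Lemma \ref{lem-hodge}, the open subset of $M^\circ$ where $\omega\neq0$ is dense in $M$. On this subset $\Phi$ is injective by Lemma \ref{lem-fibres}. Since $M$ is reduced, $M\dashrightarrow L$ is birational.

In the remaining case $\kappa=0$, so $\omega=0$ by \eqref{eq-KM}. By Lemma \ref{lem-fibres}, the non-empty fibres of $M^\circ\to L$ are the orbits of $T$, which acts freely on $M^\circ$. So the degree is two.
\end{proof}

\section{Double points and proof of Theorem \ref{thm-double}}

We keep the notation of the previous section.

\begin{proposition}\label{prop-euler}
If $D=\emptyset$, then the topological Euler characteristic of $M$ is $2(-1)^nd_n$.
\end{proposition}

\begin{proof}
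The smooth GM threefolds in the cone over $\Gr(2,5)$ form an irreducible family. By (d), those with $D=\emptyset$ form a Zariski open subset, over which the relative moduli space is smooth and proper. So we may assume that $Y$ is very general. It is then the ramification divisor of a very general special GM fourfold $X_0$, for which $\cN(\Ku(X_0))=\Lambda$ \cite{DIM,KP18}. Hence $N=\cM^{X_0}_\sigma(a,b)$ is hyperk\"ahler. By \cite[Theorem 1.8(2) and Section 8]{PPZenr}, $M$ is an \'etale double cover of the fixed locus of $T$ on $N$. By the Lefschetz formula, it suffices to show that $T$ has trace $(-1)^nd_n$ on $H^*(N,\CC)$.

Let $S$ be a K3 surface. By results of Markman \cite{Mar}, collected in \cite[Section 3.5]{Obe}, the monodromy action on $H^*(S^{[n]},\CC)$ extends to a representation of $\mathrm O(H^2(S^{[n]},\CC))\times\{\pm1\}$. The second factor records the action on the discriminant group, and is absent for $n=2$. The subgroup $\mathrm O(H^2(S,\CC))\times\{1\}$ acts on the Nakajima basis through its action on $H^*(S,\CC)$.

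The automorphism $T$ acts on $H^*(N,\CC)$ as a monodromy operator, which we carry to $S^{[n]}$ by parallel transport. By (a), its eigenvalues on $H^2(N)=v^\perp$ are $+1$, once, and $-1$, with multiplicity $22$. It acts trivially on the discriminant group, because it comes from an isometry of the Mukai lattice fixing $v$. It is therefore conjugate to $(-\mathrm{id}_{H^2(S)},1)$. Its trace is the coefficient of $q^n$ in
\[
\prod_{k\ge1}(1-q^k)^{-2}(1+q^k)^{-22}=\prod_{k\geq1}\frac{(1-q^{2k-1})^{20}}{(1-q^{2k})^{2}} .
\]
Replacing $q$ by $-q$ gives \eqref{eq-dn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-double}]
Suppose first that $M^\circ=M$. This holds for general $(X,Y)$: by the proof of Lemma \ref{lem-dim}, it suffices that the periods of $X$ and $X_0$ avoid finitely many Heegner divisors. Lemma \ref{lem-fibres} describes the fibres, and Proposition \ref{prop-euler} gives $\int_Mc_n(\Omega_M)=2d_n>0$. So $\omega$ has a zero, and $\Phi$ is not injective on $M$.

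Next let $E\in D\setminus D_X$. Then $\End(\Phi E)=\CC$. By \eqref{eq-les}, $\Hom(TE,E)\cong\CC$ embeds in the kernel of the differential of $\Phi$ at $E$.

Finally let $E\in D_X$, so that $E\cong j^*F$ with $F$ stable. By \eqref{eq-unit}, there are inclusions $F\subset\Phi E$ and $TF\subset\Phi TE$. Both $F$ and $TF$ remain stable for $\sigma_+$ near $\sigma$. Their classes add up to $v$, so one of them has $\sigma_+$-phase at least that of $v$. Hence one of $\Phi E$, $\Phi TE$ is not $\sigma_+$-stable, and does not define a point of $\cM^X_{\sigma_+}(a,b)$.
\end{proof}

\begin{example}
For $(a,b)=(1,0)$ and very general $(X,Y)$, the functor $\Phi$ maps the double dual EPW surface of $Y$ to the double dual EPW sextic of $X$ \cite[Section 4]{GLZ}. Here $n=2$, and $d_2=192$ is the known Euler number of the fixed surface of a double EPW sextic \cite{Bea}. If $\omega$ has isolated zeros, then $192$ pairs of points are identified, counted with multiplicity. In any case the map is not injective. The closed embedding asserted in \cite[Theorem 4.6]{GLZ} should therefore be replaced by a finite unramified morphism which is birational onto its image. This is still enough for Conjecture \ref{conj}.
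\end{example}

\begin{thebibliography}{BLMNPS21}

\bibitem[Alp13]{Alp}
J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier 63 (2013).

\bibitem[ALT26]{ALT}
A.~Aravena, P.~Liu, J.~Tevelev, \emph{Gepner stability conditions on hypersurface categories}, arXiv:2611.05350.

\bibitem[Bea11]{Bea}
A.~Beauville, \emph{Antisymplectic involutions of holomorphic symplectic manifolds}, J. Topol. 4 (2011).

\bibitem[BLMNPS21]{BLMNPS}
A.~Bayer, M.~Lahoz, E.~Macr\`i, H.~Nuer, A.~Perry, P.~Stellari, \emph{Stability conditions in families}, Publ. Math. IH\'ES 133 (2021).

\bibitem[BLMS23]{BLMS}
A.~Bayer, M.~Lahoz, E.~Macr\`i, P.~Stellari, \emph{Stability conditions on Kuznetsov components}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[BM87]{BM}
A.~Beauville, J.-Y.~M\'erindol, \emph{Sections hyperplanes des surfaces K3}, Duke Math. J. 55 (1987).

\bibitem[BP23]{BP}
A.~Bayer, A.~Perry, \emph{Kuznetsov's Fano threefold conjecture via K3 categories and enhanced group actions}, J. Reine Angew. Math. 800 (2023).

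\bibitem[BV03]{BV}
A.~Bondal, M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).

\bibitem[Deb20]{Deb}
O.~Debarre, \emph{Gushel--Mukai varieties}, arXiv:2001.03485.

\bibitem[DIM15]{DIM}
O.~Debarre, A.~Iliev, L.~Manivel, \emph{Special prime Fano fourfolds of degree 10 and index 2}, in: Recent advances in algebraic geometry, Cambridge Univ. Press, 2015.

\bibitem[DK18]{DK18}
O.~Debarre, A.~Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. 5 (2018).

\bibitem[DK19]{DK19}
O.~Debarre, A.~Kuznetsov, \emph{Gushel--Mukai varieties: linear spaces and periods}, Kyoto J. Math. 59 (2019).

\bibitem[FGLZ24]{FGLZ}
S.~Feyzbakhsh, H.~Guo, Z.~Liu, S.~Zhang, \emph{Lagrangian families of Bridgeland moduli spaces from Gushel--Mukai fourfolds}, arXiv:2404.11598.

\bibitem[FGLZ25]{FGLZcube}
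S.~Feyzbakhsh, H.~Guo, Z.~Liu, S.~Zhang, \emph{Double EPW cubes from twisted cubics on Gushel--Mukai fourfolds}, arXiv:2501.12964.

\bibitem[FP21]{FP}
S.~Feyzbakhsh, L.~Pertusi, \emph{Serre-invariant stability conditions and Ulrich bundles on cubic threefolds}, arXiv:2109.13549.

\bibitem[GLZ22]{GLZ}
H.~Guo, Z.~Liu, S.~Zhang, \emph{A moduli theoretic approach to Lagrangian subvarieties of hyperk\"ahler varieties: Examples}, arXiv:2203.13091.

\bibitem[Huy17]{Huy}
D.~Huybrechts, \emph{The K3 category of a cubic fourfold}, Compos. Math. 153 (2017).

\bibitem[JLLZ21]{JLLZ}
A.~Jacovskis, X.~Lin, Z.~Liu, S.~Zhang, \emph{Categorical Torelli theorems for Gushel--Mukai threefolds}, arXiv:2108.02946.

\bibitem[KM09]{KM}
A.~Kuznetsov, D.~Markushevich, \emph{Symplectic structures on moduli spaces of sheaves via the Atiyah class}, J. Geom. Phys. 59 (2009).

\bibitem[KP18]{KP18}
A.~Kuznetsov, A.~Perry, \emph{Derived categories of Gushel--Mukai varieties}, Compos. Math. 154 (2018).

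\bibitem[KP23]{KP23}
A.~Kuznetsov, A.~Perry, \emph{Categorical cones and quadratic homological projective duality}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem[Kuz19]{Kuz}
A.~Kuznetsov, \emph{Calabi--Yau and fractional Calabi--Yau categories}, J. Reine Angew. Math. 753 (2019).

\bibitem[LLPZ24]{LLPZ}
C.~Li, Y.~Lin, L.~Pertusi, X.~Zhao, \emph{Higher dimensional moduli spaces on Kuznetsov components of Fano threefolds}, arXiv:2406.09124.

\bibitem[LPZ18]{LPZ}
C.~Li, L.~Pertusi, X.~Zhao, \emph{Twisted cubics on cubic fourfolds and stability conditions}, arXiv:1802.01134.

\bibitem[Mar08]{Mar}
E.~Markman, \emph{On the monodromy of moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. 17 (2008).

\bibitem[Obe22]{Obe}
G.~Oberdieck, \emph{Holomorphic anomaly equations for the Hilbert scheme of points of a K3 surface}, arXiv:2202.03361.

\bibitem[O'G15]{OG}
K.~O'Grady, \emph{Periods of double EPW-sextics}, Math. Z. 280 (2015).

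\bibitem[Per19]{Per}
L.~Pertusi, \emph{On the double EPW sextic associated to a Gushel--Mukai fourfold}, J. Lond. Math. Soc. 100 (2019).

\bibitem[Pol07]{Pol}
A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007).

\bibitem[PPZ22]{PPZ}
A.~Perry, L.~Pertusi, X.~Zhao, \emph{Stability conditions and moduli spaces for Kuznetsov components of Gushel--Mukai varieties}, Geom. Topol. 26 (2022).

\bibitem[PPZ23]{PPZenr}
A.~Perry, L.~Pertusi, X.~Zhao, \emph{Moduli spaces of stable objects in Enriques categories}, arXiv:2305.10702.

\bibitem[PR21]{PR}
L.~Pertusi, E.~Robinett, \emph{Stability conditions on Kuznetsov components of Gushel--Mukai threefolds and Serre functor}, arXiv:2112.04769.

\bibitem[PY20]{PY}
L.~Pertusi, S.~Yang, \emph{Some remarks on Fano threefolds of index two and stability conditions}, arXiv:2004.02798.

\bibitem[Voi03]{Voi}
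C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\bibitem[Wu26]{Wu}
D.~Wu, \emph{Construction of stability conditions on some Kuznetsov components}, arXiv:2611.02388.

\end{thebibliography}

\end{document}
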